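\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\Nf}{\mathcal{N}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for an elliptic system modelling phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soave and Terracini proved that a positive entire solution of
\[
\Delta u_i=u_i\sum_{j\ne i}u_j^2 \qquad\text{in $\R^N$},\quad i=1,\dots,k,
\]
grows at least at the rate determined by the spectral minimal $k$-partitions of $\Sp^{N-1}$. We give a short and self-contained proof. The difficulty is that a component might disappear in the blow-down limit. We exclude this by showing, from the doubling inequality, that every set of positive measure carries a fixed fraction of the mass of the rescaled solutions. Almgren's formula and Rellich's theorem then give the result. No uniform H\"older bound, free boundary regularity or Alt--Caffarelli--Friedman formula is needed.
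\end{abstract}

\maketitle

\section{Introduction}

Let $N,k\ge2$. We study the growth at infinity of classical solutions of the competitive system
\begin{equation}\label{system}
\Delta u_i=u_i\sum_{j\ne i}u_j^2\qquad\text{in $\R^N$},\quad i=1,\dots,k.
\end{equation}
A solution is called \emph{positive} when all its components are positive everywhere. Following \cite{HHT}, set
\[
\mathcal L_k(\Sp^{N-1}):=\inf_{(\omega_1,\dots,\omega_k)}\ \max_{1\le i\le k}\lambda_1(\omega_i),
\]
where the $\omega_i$ are pairwise disjoint, nonempty, connected open subsets of $\Sp^{N-1}$, and $\lambda_1$ is the first Dirichlet eigenvalue of the Laplace--Beltrami operator. Our purpose is to give a simple proof of the main result of Soave and Terracini in \cite{ST}.

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{thm: main}
Suppose that $(u_1,\dots,u_k)$ is a positive solution of \eqref{system} and that, for some $C,d>0$,
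\begin{equation}\label{growth}
u_1(x)+\dots+u_k(x)\le C(1+|x|^d)\qquad\text{in $\R^N$}.
\end{equation}
Then
\[
d\ge\sqrt{\left(\frac{N-2}{2}\right)^2+\mathcal L_k(\Sp^{N-1})}-\frac{N-2}{2}.
\]
\end{theorem}

The shortest of $k$ disjoint arcs in $\Sp^1$ has length at most $2\pi/k$, with equality for a partition into equal arcs. Thus $\mathcal L_k(\Sp^1)=k^2/4$, and for $N=2$ the conclusion reads $d\ge k/2$.

We briefly recall the earlier work. System \eqref{system} describes the interfaces in strongly repulsive mixtures of Bose--Einstein condensates \cite{BLWZ}. Noris, Tavares, Terracini and Verzini \cite{NTTV} excluded positive solutions with $d<1$. Berestycki, Terracini, Wang and Wei \cite{BTWW} described the blow-down limits for $k=2$, and constructed planar solutions with $k$ components and growth rate $k/2$. Monotonicity formulae of Alt--Caffarelli--Friedman type give lower bounds on the growth for much more general systems, see \cite{CTV2} and \cite[Theorem 1.11]{ST}, but these involve an average over the $k$ cells instead of the maximum. Soave and Zilio \cite{SZ} proved a counterpart of Theorem \ref{thm: main} for equivariant solutions, whose components have the same size by symmetry.

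Without symmetry, one has to show that no component is negligible at infinity. The proof in \cite{ST}, which is the only one we are aware of, has three stages. The uniform H\"older bounds and strong convergence results of \cite{NTTV,Wa} produce homogeneous blow-down limits. The regularity theory of Tavares and Terracini \cite{TT} shows that their nodal sets are null. Finally, a connectedness argument on the family of all blow-down limits, exponential decay estimates and a one-phase monotonicity formula show that no component is lost.

We keep the idea of \cite{ST} that a lost component would have no room to live in, but we replace these three stages with one weak compactness argument and the elementary Lemma \ref{lem: mass}.

\subsection{Notation and further results}

\begin{itemize}
\item We write $\mf u=(u_1,\dots,u_k)$, $|\mf u|^2=\sum_iu_i^2$, $|\nabla\mf u|^2=\sum_i|\nabla u_i|^2$ and $W=\sum_{i<j}u_i^2u_j^2$.
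\item $B_r(x_0)$ is the ball with centre $x_0$ and radius $r$, $B_r=B_r(0)$, and $|F|$ is the Lebesgue measure of $F$. Polar coordinates are denoted by $(r,\theta)$.
\item The Almgren frequency is $\Nf(x_0,r):=E(x_0,r)/H(x_0,r)$, where
\[
H(x_0,r):=\frac1{r^{N-1}}\int_{\pa B_r(x_0)}|\mf u|^2,\qquad
E(x_0,r):=\frac1{r^{N-2}}\int_{B_r(x_0)}\left(|\nabla\mf u|^2+W\right).
\]
We omit $x_0$ when it is the origin.
\item The masses of the components at scale $R$, their sum and their product are
\[
M_i(R):=\int_{B_1}u_i^2(Rx)\,dx,\qquad M:=\sum_{i=1}^kM_i,\qquad\Pi:=\prod_{i=1}^kM_i.
\]
\end{itemize}

From now on $\mf u$ satisfies the assumptions of Theorem \ref{thm: main}. Each $u_i^2$ is positive and subharmonic, so $H(x_0,\cdot)$ and $M_i$ are positive and non-decreasing. We shall see in Lemma \ref{lem: doubling} that the limit
\[
\sigma:=\lim_{r\to+\infty}\Nf(r)
\]
exists and lies in $(0,d]$. The theorem follows from the next statement, in which each component is normalized by its own mass.

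\begin{proposition}\label{prop: blow-down}
Let $R_n\to+\infty$ be such that
\begin{equation}\label{good scales}
\Pi(2R_n)\le A\,\Pi(R_n)\qquad\text{for all $n$},
\end{equation}
with a constant $A$, and let $v_{i,n}(x):=u_i(R_nx)/M_i(R_n)^{1/2}$. Along a subsequence, the following hold for every $i$.
\begin{itemize}
\item[($i$)] $v_{i,n}\to v_i$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. The limit is nonnegative and weakly subharmonic, $\int_{B_1}v_i^2=1$, and $v_iv_j=0$ a.e.\ for $j\ne i$.
\item[($ii$)] $M_i(R_n)/M(R_n)\to a_i>0$.
\item[($iii$)] $v_i=r^\sigma g_i(\theta)$ for some $g_i\in H^1(\Sp^{N-1})$.
\end{itemize}
\end{proposition}

The ingredients all have precedents. Almgren's formula for \eqref{system} is \cite[Proposition 5.2]{BTWW}. The passage from a frequency bound to doubling, and then to a weight property of $|\mf u|^2$, goes back to Garofalo and Lin \cite{GL} for linear equations; density points are used in a similar way in \cite{dFG}. Choosing good scales for several functions at once by means of their product is a device of Colding and Minicozzi \cite{CM}. Separate normalization of the components occurs in \cite{CTV2,NTTV,ST}. Lemma \ref{lem: partition} is known \cite{CTV1,HHT}, and we prove it by approximation, as in \cite[Section 4]{Su}. Our contribution is to combine these ideas in a proof of point ($ii$) which requires no regularity of the limit. None of the quoted results is assumed below.

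\subsection*{Structure of the paper}
Section \ref{sec: prel} contains Almgren's formula, its consequences, and the lemma on partitions. Proposition \ref{prop: blow-down} is proved in Section \ref{sec: asymptotic}, and Theorem \ref{thm: main} in Section \ref{sec: Liouville}. Results of \cite{ST} are numbered as in the arXiv version of April 2014.

\section{Preliminaries}\label{sec: prel}

\subsection{Almgren's monotonicity formula}

\begin{lemma}\label{lem: Almgren}
For any fixed centre $x_0$, the functions $H=H(x_0,r)$ and $\Nf=\Nf(x_0,r)$ satisfy
\begin{equation}\label{H'}
2\Nf\le\frac{rH'}{H}\le4\Nf
\end{equation}
and
\begin{equation}\label{N'}
r^NH\Nf'\ge2\int_{\pa B_r(x_0)}|r\pa_\nu\mf u-\Nf\mf u|^2,
\end{equation}
where $\nu$ is the outer unit normal. In particular, $\Nf$ is non-decreasing in $r$.
\end{lemma}

\begin{proof}
By translation we may take $x_0=0$. Put
\[
P:=r^{2-N}\int_{B_r}W,\qquad T:=r^{1-N}\int_{\pa B_r}|r\pa_\nu\mf u|^2.
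\]
The system gives $\mf u\cdot\Delta\mf u=2W$, and therefore
\begin{equation}\label{H' exact}
\frac r2H'=r^{1-N}\int_{\pa B_r}\mf u\cdot r\pa_\nu\mf u=E+P.
\end{equation}
Since $0\le P\le E$, this proves \eqref{H'}. The system also gives $\nabla W=2\sum_i\Delta u_i\nabla u_i$, whence the Pohozaev identity
\[
\operatorname{div}\Big((|\nabla\mf u|^2+W)\,x-2\sum_i(x\cdot\nabla u_i)\nabla u_i\Big)=(N-2)(|\nabla\mf u|^2+W)+2W.
\]
Integrating it over $B_r$, we find $rE'=2(T+P)$. Consequently
\[
\frac r2H\Nf'=T+P-\Nf(E+P)=\Big[T-2\Nf(E+P)+\Nf^2H\Big]+(1+\Nf)P,
\]
where we used $E=\Nf H$. By \eqref{H' exact} the square bracket equals $r^{1-N}\int_{\pa B_r}|r\pa_\nu\mf u-\Nf\mf u|^2$, and \eqref{N'} follows.
\end{proof}

\begin{lemma}\label{lem: doubling}
We have $0<\Nf(x_0,r)\le d$ for all $x_0\in\R^N$ and $r>0$, so that $\sigma\in(0,d]$ is well defined. Moreover, with $K:=2^{N+4d}$,
\begin{equation}\label{doubling}
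\int_{B_{2r}(x_0)}|\mf u|^2\le K\int_{B_r(x_0)}|\mf u|^2\qquad\text{for all $x_0\in\R^N$ and $r>0$},
\end{equation}
and
\begin{equation}\label{homogeneity}
\int_{B_R}|x\cdot\nabla\mf u-\sigma\mf u|^2=o\left(\int_{B_R}|\mf u|^2\right)\qquad\text{as $R\to+\infty$}.
\end{equation}
\end{lemma}

\begin{proof}
The frequency is positive because $W>0$. By its monotonicity and \eqref{H'},
\[
H(x_0,s)\ge H(x_0,r)\,(s/r)^{2\Nf(x_0,r)}\qquad\text{for $s\ge r$}.
\]
Letting $s\to+\infty$ and comparing with \eqref{growth}, we get $\Nf(x_0,r)\le d$. The upper bound in \eqref{H'} now gives $H(x_0,2s)\le2^{4d}H(x_0,s)$. Multiplying by $2^Ns^{N-1}$ and integrating over $(0,r)$ yields \eqref{doubling}.

Let $\eps(r):=\sigma-\Nf(r)\in[0,\sigma]$, which tends to $0$ at infinity. By \eqref{N'},
\[
\int_{\pa B_r}|x\cdot\nabla\mf u-\sigma\mf u|^2\le H(r)\left(-r^N\eps'(r)+2r^{N-1}\eps(r)^2\right).
\]
Both terms in the bracket are nonnegative. We bound $H(r)$ by $H(R)$ for $r\le R$ and integrate, by parts in the first term, to obtain
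\[
\int_{B_R}|x\cdot\nabla\mf u-\sigma\mf u|^2\le(N+2\sigma)H(R)\int_0^Rr^{N-1}\eps(r)\,dr=o\left(R^NH(R)\right).
\]
This proves \eqref{homogeneity}, since
\begin{equation}\label{H and M}
R^NH(R)\le\int_R^{2R}r^{N-1}H(r)\,dr\le K\int_{B_R}|\mf u|^2.
\end{equation}
\end{proof}

\subsection{Segregated configurations}

For $0\ne g\in H^1(\Sp^{N-1})$, we denote the Rayleigh quotient by $\mathcal R(g):=\int_{\Sp^{N-1}}|\nabla_\theta g|^2\big/\int_{\Sp^{N-1}}g^2$.

\begin{lemma}\label{lem: partition}
Let $g_1,\dots,g_k\in H^1(\Sp^{N-1})$ be nonnegative and nonzero, with $g_ig_j=0$ a.e.\ for $i\ne j$. Then $\mathcal L_k(\Sp^{N-1})\le\max_i\mathcal R(g_i)$.
\end{lemma}

\begin{proof}
Take smooth functions $\phi_{i,n}\to g_i$ in $H^1(\Sp^{N-1})$. Since $f\mapsto f^+$ is continuous in $H^1$,
\[
\psi_{i,n}:=\Big(\phi_{i,n}^+-\sum_{j\ne i}\phi_{j,n}^+\Big)^+\longrightarrow\Big(g_i-\sum_{j\ne i}g_j\Big)^+=g_i\qquad\text{in $H^1(\Sp^{N-1})$}.
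\]
For large $n$ the functions $\psi_{1,n},\dots,\psi_{k,n}$ are Lipschitz and nonzero, and the open sets $\{\psi_{i,n}>0\}$ are pairwise disjoint. The numerator and the denominator of $\mathcal R(\psi_{i,n})$ are sums over the connected components of $\{\psi_{i,n}>0\}$. So on some component $\omega_{i,n}$ the restriction of $\psi_{i,n}$, which belongs to $H^1_0(\omega_{i,n})$, has Rayleigh quotient at most $\mathcal R(\psi_{i,n})$. Hence
\[
\mathcal L_k(\Sp^{N-1})\le\max_i\lambda_1(\omega_{i,n})\le\max_i\mathcal R(\psi_{i,n})\longrightarrow\max_i\mathcal R(g_i).\qedhere
\]
\end{proof}

\section{Asymptotic behaviour of positive solutions}\label{sec: asymptotic}

\subsection{Mass on sets of positive measure}

The next lemma is the reason why we need \eqref{doubling} at every centre.

\begin{lemma}\label{lem: mass}
For each measurable $F\subset B_1$ with $|F|>0$ there is $c_F>0$ such that
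\[
\int_F|\mf u(Rx)|^2\,dx\ge c_F\,M(R)\qquad\text{for all $R>0$}.
\]
\end{lemma}

\begin{proof}
By the Lebesgue density theorem, there is a ball $B=B_\rho(x_0)$ with $x_0\in F$ and $|B\setminus F|\le|B|/(2K)$. Fix an integer $m\ge1$ with $2^m\rho\ge2$. Neither $B$ nor $m$ depends on $R$.

The function $f(x):=|\mf u(Rx)|^2$ is subharmonic, and satisfies the doubling inequality \eqref{doubling} on all balls with the same constant $K$. Thus, for $y\in B$,
\[
f(y)\le\frac1{|B|}\int_{B_\rho(y)}f\le\frac1{|B|}\int_{B_{2\rho}(x_0)}f\le\frac K{|B|}\int_Bf.
\]
It follows that $\int_{B\setminus F}f\le\frac12\int_Bf$. Doubling $m$ times, we conclude that
\[
\int_Ff\ge\frac12\int_Bf\ge\frac1{2K^m}\int_{B_{2^m\rho}(x_0)}f\ge\frac1{2K^m}\int_{B_1}f=\frac{M(R)}{2K^m}.\qedhere
\]
\end{proof}

\subsection{Blow-down limits}

\begin{proof}[Proof of Proposition \ref{prop: blow-down}]
($i$) Each ratio $M_i(2R_n)/M_i(R_n)$ is at least $1$ and their product is at most $A$, so each of them is at most $A$. Therefore
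\[
\int_{B_1}v_{i,n}^2=1,\qquad\int_{B_2}v_{i,n}^2\le2^NA,\qquad\Delta v_{i,n}=R_n^2\,v_{i,n}\sum_{j\ne i}M_j(R_n)\,v_{j,n}^2.
\]
Fix $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Testing the equation with $\zeta^2v_{i,n}$ gives
\[
\int_{B_2}|\nabla(\zeta v_{i,n})|^2+R_n^2\sum_{j\ne i}M_j(R_n)\int_{B_2}\zeta^2v_{i,n}^2v_{j,n}^2=\int_{B_2}v_{i,n}^2|\nabla\zeta|^2\le C',
\]
with $C'$ independent of $n$. By Rellich's theorem, along a subsequence $v_{i,n}\to v_i$ weakly in $H^1(B_1)$, strongly in $L^2(B_1)$ and a.e., for all $i$. Nonnegativity, weak subharmonicity and the normalization pass to the limit. Since $R_n^2M_j(R_n)\to+\infty$, Fatou's lemma gives $v_iv_j=0$ a.e.\ for $j\ne i$.

($ii$) Passing to a further subsequence, we may assume that $a_{j,n}:=M_j(R_n)/M(R_n)$ converges to some $a_j\in[0,1]$ for every $j$. The set $F:=\{v_i>0\}\subset B_1$ has positive measure, and $v_j=0$ a.e.\ on $F$ for $j\ne i$. By Lemma \ref{lem: mass},
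\[
0<c_F\le\frac1{M(R_n)}\int_F|\mf u(R_nx)|^2\,dx=\sum_{j=1}^ka_{j,n}\int_Fv_{j,n}^2\longrightarrow\sum_{j=1}^ka_j\int_Fv_j^2=a_i.
\]

($iii$) By a change of variables and \eqref{homogeneity},
\[
a_{i,n}\int_{B_1}|x\cdot\nabla v_{i,n}-\sigma v_{i,n}|^2=\frac{\int_{B_{R_n}}|x\cdot\nabla u_i-\sigma u_i|^2}{\int_{B_{R_n}}|\mf u|^2}\longrightarrow0.
\]
As $a_i>0$, the weak limit satisfies $r\pa_rv_i=\sigma v_i$ a.e.\ in $B_1$. Hence $v_i=r^\sigma g_i(\theta)$, and $g_i\in H^1(\Sp^{N-1})$ because $v_i\in H^1(B_1)$.
\end{proof}

\section{The Liouville theorem}\label{sec: Liouville}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By \eqref{growth}, $\Pi(R)=O(R^{2kd})$ as $R\to+\infty$. So there is a sequence $R_n\to+\infty$ satisfying \eqref{good scales} with $A=2^{2kd+1}$: otherwise, for some $R_0$ we would have $\Pi(2^nR_0)\ge A^n\Pi(R_0)$ for all $n$, against this bound.

Proposition \ref{prop: blow-down} provides nonnegative, nonzero functions $g_1,\dots,g_k\in H^1(\Sp^{N-1})$, with $g_ig_j=0$ a.e.\ for $i\ne j$, such that each $v_i=r^\sigma g_i(\theta)$ is weakly subharmonic in $B_1$. Let $\eta\in C_c^\infty(0,1)$ be nonnegative and nonzero. We test against the nonnegative function $\varphi=\eta(r)g_i(\theta)\in H^1_0(B_1)$ and integrate by parts in $r$:
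\[
0\ge\int_{B_1}\nabla v_i\cdot\nabla\varphi=\left(\int_0^1r^{\sigma+N-3}\eta\,dr\right)\int_{\Sp^{N-1}}\left(|\nabla_\theta g_i|^2-\sigma(\sigma+N-2)g_i^2\right).
\]
Thus $\mathcal R(g_i)\le\sigma(\sigma+N-2)$ for every $i$. By Lemmas \ref{lem: partition} and \ref{lem: doubling},
\begin{equation}\label{final}
\mathcal L_k(\Sp^{N-1})\le\sigma(\sigma+N-2)\le d(d+N-2).
\end{equation}
Solving for $d>0$ gives the stated inequality.
\end{proof}

The following remarks recover two related statements of \cite{ST}. They play no role in the proof above.

\begin{remark}
The formulation in terms of the frequency, \cite[Theorem 1.8]{ST}, is the first inequality in \eqref{final}. There one assumes $\sigma<+\infty$ instead of \eqref{growth}. Since Lemma \ref{lem: Almgren} does not use \eqref{growth}, estimate \eqref{H'} gives $H(r)=O(r^{4\sigma})$. By subharmonicity, \eqref{growth} then holds with exponent $2\sigma$, and our proof applies. For a nonnegative solution with $m\ge2$ nontrivial components, one discards the others and uses the strong maximum principle, obtaining \eqref{final} with $m$ in place of $k$.
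\end{remark}

\begin{remark}
The components are comparable at all large scales: there is $c>0$ such that $M_i(R)\ge cM(R)$ for all $i$ and all $R\ge1$. To see this, it suffices to bound the positive continuous function $q:=\Pi/M^k$ away from zero on $[1,+\infty)$. If this fails, let $2R_n$ be a minimum point of $q$ on $[1,n]$, so that $R_n\to+\infty$ and $q(2R_n)\to0$. By \eqref{doubling}, $M(2R)\le KM(R)$. For large $n$ we have $q(2R_n)\le q(R_n)$, and hence \eqref{good scales} holds with $A=K^k$. On the other hand, $q(R_n)\le K^kq(2R_n)\to0$ because $\Pi$ is non-decreasing. This contradicts Proposition \ref{prop: blow-down}($ii$). Together with \eqref{H and M}, the bound shows that no component of $\mf u(R\,\cdot)/H(R)^{1/2}$ tends to zero along any sequence $R\to+\infty$, which is the content of \cite[Proposition 1.6]{ST}.
\end{remark}

\end{document}
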